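# Limiting Market Power in Energy Sharing Without Cost Information: Nearly Optimal Guarantees on Every DC Network

Claude

*Autonomous unpublished manuscript*

**Abstract**—Congestion can turn a small prosumer into a local monopolist. We show that the total damage is governed by the ratio $K/F$ of a prosumer's size to a line limit, whatever the size, topology, reactances and congestion pattern of the network. Prosumers have arbitrary private convex costs, submit demand curves, and pay capped nodal prices. We first prove that nodal prices on any DC network are close to an interpolation of the prices at a few fixed hubs. It follows that, under independent load errors, the average price impact in a large market is $O(\sqrt{K/F})$, and this order is exact. We then remove the need for load errors by adding random virtual trades to the clearing problem. Every equilibrium of the resulting market loses $O((K/F)\log^3(F/K))$ per prosumer, in units of size times price cap. No cost information is used. Up to the logarithmic factor, no mechanism with voluntary participation guarantees a smaller sum of welfare loss and subsidy.

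**Index Terms**—prosumers, networked energy sharing, market power, nodal pricing, price of anarchy, electrical flows

## Nomenclature

| Symbol | Meaning |
|---|---|
| $I$, $\nu(i)$ | Number of prosumers; bus of prosumer $i$ |
| $C_i$, $\hat C_i$ | True cost and bid of prosumer $i$ |
| $q_i$, $\lambda_i$ | Its purchase and the price at its bus |
| $K$, $M$ | Bounds on $\lvert q_i\rvert$ and on background load per prosumer |
| $\Lambda$ | Price cap |
| $F_l$, $F$, $d$ | Limit of line $l$; a threshold; number of lines with $F_l<F$ |
| $\rho$ | $(K+M)/F+(d+1)/I$ |
| $\Phi$, $h$ | Reserve cost; congestion rent |
| $R$ | Total regret, which is zero in equilibrium |

## I. Introduction

Households with generation and flexible demand can lower their costs by trading with one another. Their trades cross a network of limited capacity, and the usual way to respect the limits is to quote a price at each bus. Once lines congest, however, a prosumer may face few rivals and may move its own price. A large number of participants is then no assurance of competition, because the number of distinct prices can grow just as fast.

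Chen, Zhao, Low and Wierman [1] show that a networked sharing game can have no pure equilibrium, or many, some of them inefficient. Related failures are known in wholesale markets [2], [3]. The remedy in [1] is a regulated price, which gives a price of anarchy of $1+O(1/I)$ for quadratic costs. That price is computed from each prosumer's true marginal cost, which a platform does not normally know. This leaves open how far market power can be limited without such knowledge.

One line of work bounds the loss through structural indices. Lin and Bitar [4] use market shares and residual supply indices, in a game where the operator moves simultaneously with the bidders. Xiao, Bandi and Wei [5] obtain bounds that depend on the topology and admittances. Holmberg and Philpott [7] extend the supply function equilibrium of [6] to radial networks and solve symmetric cases. A second line shows that price impact vanishes in large markets [8], [9], [10]. Closest to this paper are Feldman et al. [11] and Cole and Tao [12], who use random demand or supply to prove that all equilibria are nearly efficient. They need many units of each good. In a network, energy at each bus is a separate good, possibly with a single trader, and loop flows can make these goods complements. We know of no earlier bound that vanishes in this regime uniformly over networks.

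This paper makes three contributions.

1) **Price Structure on Arbitrary Networks.** Every DC network has a small set of hubs whose prices determine the other prices up to a small average error (Theorem 1). The proof applies a committee selection theorem from social choice [13], [14] to random walks on the grid.

2) **Efficiency Without Regulation.** Under independent load errors, the ordinary nodal market has average price impact and average equilibrium loss $O(\sqrt\rho)$ (Theorem 2). The bound on price impact is tight.

3) **A Nearly Optimal Mechanism.** Randomized clearing reduces the average loss to $O(\rho\log^3(1/\rho))$ and needs no physical uncertainty (Theorem 3). In the worst case, every mechanism with voluntary participation has average loss plus subsidy $\Omega(\rho)$ (Proposition 1).

Section II sets up the market. Section III studies its equilibria, and Section IV gives the improved mechanism. Section V discusses extensions and Section VI concludes. Proofs are in the appendices.

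## II. Networked Energy Sharing Market

### A. Problem description

Prosumer $i\in\{1,\dots,I\}$ sits at bus $\nu(i)$. A bus may host any number of prosumers. The prosumer buys $q_i$, which is negative for a sale, from a closed interval $\mathcal X_i\subseteq[-K,K]$ containing $0$. Its private cost $C_i:\mathcal X_i\to\mathbb R$ is continuous and convex. Self-sufficiency means $q_i=0$. In the notation of [1], $C_i(q)=J_i(D_i-q)$ with $J_i$ quadratic.

Let $e_u$ be the unit vector of bus $u$, and put $Aq=\sum_iq_ie_{\nu(i)}$. The vector $\xi$ of background net loads collects all other withdrawals and injections. It may be random.

**A1:** $\mathbb E\|\xi\|_1\le IM$.

The network is a finite connected graph with susceptances $B_l>0$, weighted Laplacian $L$, and limits $F_l\in[0,\infty]$. Under DC power flow, the feasible net withdrawals are
$$\mathcal Q=\{L\theta:\ |B_l(\theta_u-\theta_v)|\le F_l\ \text{ for every line } l=(u,v)\}.$$

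Fix any $F>0$. Call a line *thin* if $F_l<F$, and let $d$ be the number of thin lines. All bounds are stated through
$$\rho=\frac{K+M}{F}+\frac{d+1}{I}.\tag{1}$$
A small $\rho$ does not rule out congestion. The limit $F$ can stay fixed while $I\to\infty$, and the number of congested lines is then unbounded.

### B. Market clearing with network constraints

At every bus the operator can supply or absorb energy at cost $\Lambda$ per unit, through reserves, load shedding or curtailment. This option is the price cap. Serving a net load $x$ within the line limits costs
$$\Phi(x)=\Lambda\min_{w\in\mathcal Q}\|x-w\|_1=\max_{\|\lambda\|_\infty\le\Lambda}\{\lambda\cdot x-h(\lambda)\},$$
where $h(\lambda)=\sup_{w\in\mathcal Q}\lambda\cdot w\ge0$ is the congestion rent at prices $\lambda$. Hence
$$\lambda\in\partial\Phi(x)\quad\Longrightarrow\quad\|\lambda\|_\infty\le\Lambda\ \text{ and }\ h(\lambda)\le\lambda\cdot x.\tag{2}$$

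A bid is a continuous convex function $\hat C_i$ on $\mathcal X_i$, which amounts to a nonincreasing demand curve. The platform minimizes $\sum_i\hat C_i(q_i)+\Phi(Aq+\xi)$. It returns trades and prices that satisfy the optimality conditions
$$q_i\in\arg\min_{y\in\mathcal X_i}\{\hat C_i(y)+\lambda_iy\}\ \ \forall i,\qquad\lambda\in\partial\Phi(Aq+\xi).\tag{3}$$
Here $\lambda_i$ abbreviates $\lambda_{\nu(i)}$. These are locational marginal prices. Ties are broken by any fixed measurable function of the bids and loads.

### C. Networked bidding game

The payoff of prosumer $i$ is $U_i=-C_i(q_i)-\lambda_iq_i$. With social cost $\Psi(q)=\sum_iC_i(q_i)+\Phi(Aq+\xi)$, define
$$\mathrm{Loss}=\Psi(q)-\min\Psi,\qquad\mathrm{Def}=\Phi(Aq+\xi)-\Phi(\xi)-\sum_i\lambda_iq_i.$$
The deficit $\mathrm{Def}$ is the reserve cost caused by sharing, less the prosumers' net payments. Under (3) it is never positive, by convexity of $\Phi$.

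**Definition 1** (Play and Regret). A *play* is a joint distribution of costs, bids and loads with integrable payoffs. Let $U_i'$ be the payoff of $i$ if it alone switches to the truthful bid $\hat C_i=C_i$. The *total regret* is
$$R=\sum_i\max\{\mathbb E[U_i'-U_i],\,0\}.$$

Every pure or mixed Nash equilibrium has $R=0$. So does every coarse correlated equilibrium, and every Bayes–Nash equilibrium, even with correlated costs. For the time average of a repeated market with no-regret learners, $R\to0$.

Bids may be restricted to any class that contains the truthful one. For quadratic costs, the linear curves $-a_i\lambda+b_i$ of [1] suffice, clipped to $\mathcal X_i$, if prosumers choose both coefficients. With finitely many types and allowed bids, a mixed equilibrium always exists.

## III. Equilibria of the Unregulated Market

### A. Structure of the sharing price

Consider the random walk that leaves each bus along an incident line $l$ with probability proportional to $B_l$. For a nonempty set $S$ of buses, let $H_S^u$ be the distribution of the first bus of $S$ visited by the walk started at $u$. Thus $H_S^u\cdot\lambda$ is a weighted average of the prices on $S$.

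**Theorem 1.** *Give the buses weights $\omega_u\ge0$ with sum $\Omega$, and let $k>0$. There is a nonempty set $S$ of at most $k+2d+1$ buses such that, for every price vector $\lambda$,*
$$\sum_u\omega_u\,|\lambda_u-H_S^u\cdot\lambda|\ \le\ \frac{32\,\Omega}{k}\cdot\frac{h(\lambda)}{F}.\tag{4}$$

Theorem 1 is proved in Appendix A. We call the members of $S$ *hubs*. They do not depend on costs, bids or the congestion pattern. Prices can depart widely from the hub interpolation only by creating a large rent, and by (2) the rent is limited by the volume of trade and load.

### B. Efficiency under load uncertainty

**A2:** $\xi=\xi^0+\sum_i\zeta_ie_{\nu(i)}$. The errors $\zeta_i$ are independent of one another and of the costs, bids and $\xi^0$. The laws of $\zeta_i\pm3K$ have densities $r_i^\pm$ with respect to the law of $\zeta_i$, and $\psi_i=r_i^+(\zeta_i)-r_i^-(\zeta_i)$ satisfies $\mathbb E\psi_i^4\le\chi^4$.

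For Gaussian or Laplace errors on the scale of one prosumer, $\chi$ is a constant. Define the *price impact* $\Delta_i$ as the price of $i$ when the load at its bus is raised by $3K$, minus its price when that load is lowered by $3K$.

**Theorem 2.** *Under A1 and A2, every play satisfies*
$$\frac1I\sum_i\mathbb E\Delta_i\le120\,\chi\Lambda\sqrt\rho,\qquad\mathbb E\,\mathrm{Loss}\le R+120\,\chi\sqrt\rho\;\Lambda KI.$$
*If everyone bids truthfully, the outcome is optimal, and the expected gains from unilateral deviations sum to at most $120\chi\sqrt\rho\,\Lambda KI$.*

The proof is in Appendix C. The passage from price impact to welfare follows the large-market arguments of [10]–[12]. The new step is the bound on price impact with as few as one prosumer per bus. Local monopolists can still exist, but only a small share of prosumers can have a large expected impact.

### C. Examples showing the limits of Theorem 2

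On a star with center $0$ and leaves $z$, one has
$$\Phi(x)=\Lambda\Big(-x_0-\sum_zF_z+\sum_z|x_z-F_z|\Big)\quad\text{if }x_0\le-\sum_zF_z.\tag{5}$$
Indeed, for $w\in\mathcal Q$ we then have $\|x-w\|_1=-x_0+\sum_z(|x_z-w_z|-w_z)$, and each summand is smallest at $w_z=F_z$.

**Example 1** (the square root is exact). Take $n$ leaves with $m$ prosumers each, and limits $F=mK$. Put $2mn$ prosumers at the center. Leaf prosumers bid to buy $K$, and central ones to sell $K$, at every price in $[-\Lambda,\Lambda]$. Let $\xi^0=0$ and $\zeta_i\sim\mathcal N(0,9K^2)$. Then $\chi$ is an absolute constant, and $\rho\le5/m$ with $M=3K$.

With probability at least $1/2$, the condition in (5) holds strictly. Independently, a given leaf's total error lies in $(-3K,3K)$ with probability at least $0.48/\sqrt m$. When both events occur, $\Delta_i=2\Lambda$ for all prosumers at that leaf. The average impact is therefore at least $0.16\Lambda/\sqrt m\ge0.07\Lambda\sqrt\rho$, for every $n$.

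**Example 2** (A2 cannot be dropped). Take any network, $\xi=0$, and $\Lambda$-Lipschitz costs. Let everyone bid $2\Lambda|q|$, so that nobody trades. A deviator finds no partner, and by (3) it pays at least $\Phi(q_ie_{\nu(i)})=\Lambda|q_i|$. This is therefore a Nash equilibrium, and it forfeits all gains from sharing.

## IV. Improved Energy Sharing Mechanism

The platform can supply the missing uncertainty itself. By shaping that uncertainty to the network, it also obtains a better rate.

### A. Randomized clearing

Suppose $\rho\le1/2$, and put $N=\lfloor\log_4(2/\rho)\rfloor$.

> **Algorithm 1: Clearing with virtual trades**
>
> *Preparation, done once.*
> 1. Let $S_0$ be the set of buses that host prosumers. For $j=0,\dots,N-2$, obtain $S_{j+1}$ from Theorem 1, with weight $1$ on $S_j$, weight $0$ elsewhere, and $k=4^{-(j+1)}I$.
> 2. For each pair $\alpha=(j,s)$ with $s\in S_j$, define the *virtual trade* $g_\alpha=e_s-H^s_{S_{j+1}}$ if $j<N-1$, and $g_\alpha=e_s$ if $j=N-1$.
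>
> *Each market session.*
>
> 3. Collect the bids. Then draw independent $Z_\alpha$ with density $e^{-|z|/\sigma}/(2\sigma)$, where $\sigma=6KN$. Put $\zeta=\sum_\alpha Z_\alpha g_\alpha$.
> 4. Compute $(q,\lambda)$ from (3) with $\xi+\zeta$ in place of $\xi$. Prosumer $i$ receives $q_i$ and pays $\lambda_iq_i$.
> 5. Serve the real load $Aq+\xi$ within the line limits, at reserve cost $\Phi(Aq+\xi)$.

Besides bids and loads, the platform uses only the network, the prosumers' locations, and the numbers $K,M,\Lambda$. Loss and deficit are still measured at the real load $\xi$, so they include all harm done by the virtual trades.

**Theorem 3.** *Suppose A1 holds, $\rho\le1/2$, and $\varepsilon:=5000\,\rho N^3\le1$. Under Algorithm 1, every play satisfies*
$$\mathbb E\,\mathrm{Loss}\le2R+4\varepsilon\,\Lambda KI,\qquad\mathbb E\max\{\mathrm{Def},0\}\le2\varepsilon\,\Lambda KI.$$

Theorem 3 is proved in Appendix D. The hubs play two roles. First, a unit of load at any prosumer is a combination of virtual trades with total weight only $N$. A deviation is thus masked by noise that many prosumers share. Second, by (4), the virtual trades have little value at any prices the market can produce, so adding them costs little.

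If the optimal expected gains from sharing are at least $\gamma\Lambda KI$, every equilibrium realizes at least the fraction
$$1-O\big(\rho\log^3(1/\rho)/\gamma\big)$$
of them. Without line limits, $\rho$ is of order $1/I$. Up to logarithms, this matches the rate that [1] obtains by cost-based regulation.

### B. Incentive for prosumers

By (3), a truthful bidder receives its best quantity at the realized price. It is therefore never worse off than under self-sufficiency, whatever the other bids and the virtual trades. In any play with $R=0$, each prosumer's expected payoff is at least its self-sufficiency payoff. As in [1], the market decides who buys and who sells.

### C. Optimality of the rate

For a general mechanism, define $\mathrm{Def}$ with that mechanism's payments in place of $\lambda_iq_i$.

**Proposition 1.** *Let $M=2K$ and $1\le\lfloor IK/F\rfloor+d\le I/2$. There is a radial network with these parameters, and there are independent private costs, with the following property. In every Bayes–Nash equilibrium of every mechanism, if each type expects at least its self-sufficiency payoff, then*
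$$\mathbb E[\mathrm{Loss}+\mathrm{Def}]\ge\rho\,\Lambda KI/400.$$

The proof, in Appendix E, embeds many copies of the bilateral trade problem of Myerson and Satterthwaite [15]. Theorem 3 is therefore optimal up to the factor $O(\log^3(1/\rho))$, even against mechanisms that know the cost distribution and may select their equilibrium.

## V. Possible Extensions

1) **Storage and aggregators.** Partition the prosumers into portfolios of size at most $T$. Each portfolio is one player. It has a joint continuous convex cost, and submits a joint continuous convex bid, on a compact convex set with $|q_i|\le K$.

**Proposition 2.** *If A1 holds and A2 holds with the shift $3KT$ in place of $3K$, the market (3) satisfies*
$$\mathbb E\,\mathrm{Loss}\le R+360\,T\chi\sqrt\rho\,\Lambda KI.$$

The proof is in Appendix F. Storage over $T$ periods is a special case. Join $T$ copies of the network by $T-1$ lines of limit zero, and let each prosumer own its $T$ copies.

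2) **Other network constraints.** The upper bounds use only that $\mathcal Q$ is closed and convex and contains the DC polytope with limit $0$ on thin lines and $F$ on the others. They therefore allow contingency constraints and linearized voltage limits, with $F$ chosen so that this inclusion holds.

3) **AC power flow.** The proofs need $\Phi$ to be convex. They do not cover the exact nonconvex AC model.

## VI. Conclusion

When lines are large relative to a prosumer, market power can be limited on every DC network without knowledge of costs. Independent load errors already make all equilibria nearly efficient. Virtual trades between hubs do so without any physical uncertainty, at a rate that is optimal up to logarithms.

The results have limits. They assume a reserve at the price cap at every bus, and they do not assert that a pure equilibrium exists. The constants are far too large for numerical use, and the cost of computing the hubs is not analyzed. The exact exponent for welfare in Theorem 2, and the need for logarithms in Theorem 3, remain open.

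## Appendix A: Proof of Theorem 1

For a strict ranking of a finite set, write $v\succ S$ if $v$ is ranked strictly above every member of $S$. The next lemma and its proof are due to Jiang, Munagala and Wang [14], building on [13]. We give the weighted form that we need.

**Lemma 1.** *Let $\mu$ be a measure of total mass $\Omega$ on rankings, and let $m>0$. There is a set $S$ with $|S|\le16\Omega/m$ and $\mu\{v\succ S\}\le m$ for all $v$.*

*Proof.* Induct on the least integer $n\ge0$ with $\Omega\le2^nm$. If $n=0$, take $S=\emptyset$. Otherwise put $r=\lfloor8\Omega/m\rfloor$.

Draw $v$ and $r$ further elements independently from any one distribution. By symmetry, a given ranking puts $v$ strictly above the others with probability at most $1/(r+1)$. The minimax theorem therefore gives a random set $S'$ of size at most $r$ with
$$\mathbb E\,\mu\{v\succ S'\}\le\Omega/(r+1)\le m/8\quad\text{for all }v.$$

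Say that a set *serves* a ranking if, with probability at least $1/4$, its best member is ranked at least as high as the best member of $S'$. An independent copy of $S'$ fails to serve a given ranking with probability at most $1/4$. So some set $S^{(1)}$ of size at most $r$ serves all rankings except a mass of at most $\Omega/4$.

On a served ranking, $v\succ S^{(1)}$ implies that $v\succ S'$ with probability at least $1/4$. The served rankings with $v\succ S^{(1)}$ thus have mass at most $m/2$. Apply the induction hypothesis to the unserved rankings, with parameter $m/2$. This gives a set $S^{(2)}$ of size at most $8\Omega/m$. Take $S=S^{(1)}\cup S^{(2)}$. ∎

*Part 1: Choice of hubs.* Assume $\Omega>0$ and put $m=16\Omega/k$. Let $T_v$ and $T_S$ be the first times, counted from $0$, at which the walk visits $v$ and $S$. Almost every trajectory ranks the buses by order of first visit. Start a mass $\omega_u$ of walks from each bus $u$. Lemma 1 gives a set $S$ of size at most $k$ with
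$$\sum_u\omega_u\,\mathbb P_u(T_v<T_S)\le m\quad\text{for every bus }v.\tag{A.1}$$
Add to $S$ both ends of each thin line and one arbitrary bus. This preserves (A.1).

*Part 2: Flows to the hubs.* Let $\theta^u(v)$ be the expected number of visits to $v$ before $T_S$, starting from $u$, divided by the total susceptance at $v$. This is the usual Green function [16, Ch. 2]. It is nonnegative, vanishes on $S$, and satisfies $L\theta^u=e_u-H^u_S$. We claim that every line $l=(v,v')$, in either orientation, satisfies
$$B_l\big(\theta^u(v)-\theta^u(v')\big)\le P:=\mathbb P_u(T_v<T_S).\tag{A.2}$$

If $v\in S$, the left side is nonpositive. Otherwise the strong Markov property at $T_v$ gives $\theta^u(v)=P\theta^v(v)$ and $\theta^u(v')\ge P\theta^v(v')$. By the maximum principle, $\theta^v$ is largest at $v$. Its flows out of $v$ are thus nonnegative, and they sum to $1$. Hence $B_l(\theta^v(v)-\theta^v(v'))\le1$, which proves (A.2).

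*Part 3: Duality.* Given $\lambda$, put
$$\theta=\sum_u\omega_u\operatorname{sgn}(\lambda_u-H^u_S\cdot\lambda)\,\theta^u.$$
By (A.1) and (A.2), its flow on every line is at most $2m$ in absolute value. Its flow on thin lines is zero, since $\theta$ vanishes on $S$. So $\frac{F}{2m}L\theta\in\mathcal Q$, and $\lambda\cdot L\theta\le2m\,h(\lambda)/F$. This is (4). ∎

## Appendix B: Two Lemmas on Clearing

**Lemma 2.** *Let $(q,\lambda)$ and $(\tilde q,\tilde\lambda)$ satisfy (3) at loads $\xi$ and $\tilde\xi$.*

*(a) If all bids are the same, then $\sum_i|q_i-\tilde q_i||\lambda_i-\tilde\lambda_i|\le(\xi-\tilde\xi)\cdot(\lambda-\tilde\lambda)$.*

*(b) If only the bid of $i$ may differ and $\xi-\tilde\xi=te_{\nu(i)}$, then $(\lambda_i-\tilde\lambda_i)(q_i-\tilde q_i+t)\ge0$.*

*Proof.* Monotonicity of $\partial\Phi$ gives
$$\sum_j(\lambda_j-\tilde\lambda_j)(q_j-\tilde q_j)+(\lambda-\tilde\lambda)\cdot(\xi-\tilde\xi)\ge0.$$
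The $j$th summand is nonpositive whenever the bid of $j$ is unchanged. Both claims follow. ∎

Let $\pi_i(p)=\max_{y\in\mathcal X_i}\{-C_i(y)-py\}$, a $K$-Lipschitz function. Define the *gap* $G_i=\pi_i(\lambda_i)-U_i\ge0$. Let $\lambda_i'$ be the price of $i$ when it alone switches to the truthful bid.

**Lemma 3.** *At the load used for clearing, $\Psi(q)-\min\Psi\le\sum_iG_i$. Moreover,*
$$\sum_i\mathbb EG_i\le R+K\sum_i\mathbb E|\lambda_i'-\lambda_i|.\tag{B.1}$$

*Proof.* For any feasible $q^*$, the subgradient inequality for $\Phi$ gives
$$\Psi(q)-\Psi(q^*)\le\sum_i\big[C_i(q_i)+\lambda_iq_i-C_i(q_i^*)-\lambda_iq_i^*\big]\le\sum_iG_i.$$
By (3), $U_i'=\pi_i(\lambda_i')$. So $G_i\le U_i'-U_i+K|\lambda_i'-\lambda_i|$. ∎

## Appendix C: Proof of Theorem 2

*Part 1: Reduction to price impact.* Two quantities of prosumer $i$ differ by at most $2K$. By Lemma 2(b) with $t=\pm3K$, its price under any bid lies between the two prices that define $\Delta_i$. So no deviation moves its price by more than $\Delta_i$.

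Lemma 3 now gives $\mathbb E\,\mathrm{Loss}\le R+K\sum_i\mathbb E\Delta_i$. A truthful bidder earns $\pi_i(\lambda_i)$, so it gains at most $K\Delta_i$ by deviating. It remains to bound the total impact.

Changing measure in $\zeta_i$ gives $\mathbb E\Delta_i=\mathbb E[\psi_i\lambda_i]$. The $\psi_i$ are independent with mean zero. By (2) and A1,
$$\mathbb Eh(\lambda)\le\Lambda I(K+M)\le\rho F\Lambda I.$$
If $\rho\ge1/16$, the trivial bound $\sum_i\mathbb E[\psi_i\lambda_i]\le\chi\Lambda I$ suffices. Assume $\rho<1/16$.

*Part 2: A chain of hubs.* Put $k_j=4^{-j}I$ and $k_*=16\rho I\ge2d+1$. Let $n$ be the largest index with $k_n\ge k_*$.

For $j\le n$ we define probability vectors $P_j(i,\cdot)$, all supported on one set of at most $2k_j$ buses. Start with $P_0(i,\cdot)=e_{\nu(i)}$. Given $P_j$, put
$$Y^j_s=\sum_i\psi_iP_j(i,s),\qquad\omega^j_s=\Big(\sum_iP_j(i,s)^2\Big)^{1/2},\qquad\Omega_j=\sum_s\omega_s^j.$$
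Since $\sum_s(\omega_s^j)^2\le I$, Cauchy–Schwarz gives $\Omega_j\le\sqrt{2k_jI}$. Independence gives $\mathbb E(Y_s^j)^4\le3\chi^4(\omega_s^j)^4$.

For $j<n$, apply Theorem 1 with weights $\omega^j$ and $k=k_{j+1}$. This gives a set $S$ of at most $2k_{j+1}$ hubs. Put
$$P_{j+1}(i,\cdot)=\sum_sP_j(i,s)H_S^s,\qquad\eta^j_s=\lambda_s-H^s_S\cdot\lambda.$$
Then $|\eta_s^j|\le2\Lambda$, and (4) gives $\mathbb E\sum_s\omega^j_s|\eta^j_s|\le2\Lambda\,\Omega_jk_*/k_{j+1}$. Telescoping,
$$\sum_i\psi_i\lambda_i=\sum_{j<n}\sum_sY_s^j\eta_s^j+\sum_sY^n_s\lambda_s.\tag{C.1}$$

*Part 3: Summation.* By Hölder's inequality with exponents $4$ and $4/3$,
$$\begin{aligned}\mathbb E\sum_s|Y^j_s\eta^j_s|&\le(3\chi^4\Omega_j)^{1/4}\Big(\mathbb E\sum_s\omega^j_s|\eta^j_s|^{4/3}\Big)^{3/4}\\&\le2\cdot3^{1/4}\chi\Lambda\,\Omega_j\,(k_*/k_{j+1})^{3/4}\\&\le2\cdot3^{1/4}\chi\Lambda\sqrt{8k_*I}\;(k_*/k_{j+1})^{1/4}.\end{aligned}$$
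The factors $(k_*/k_{j+1})^{1/4}$ sum to at most $(1-2^{-1/2})^{-1}$. So the levels $j<n$ contribute at most $9\chi\Lambda\sqrt{8k_*I}$.

Since $k_n<4k_*$, the last term of (C.1) contributes at most $\chi\Lambda\Omega_n\le\chi\Lambda\sqrt{8k_*I}$. The total is at most $10\sqrt{128\rho}\,\chi\Lambda I\le120\chi\Lambda I\sqrt\rho$. ∎

## Appendix D: Proof of Theorem 3

*Part 1: Properties of the virtual trades.* The choice of $N$ gives $4^{-N}<2\rho\le4^{-(N-1)}$. Since $2d+1\le2\rho I$, we have $|S_j|\le2\cdot4^{-j}I$ for all $j\le N-1$. Also $|S_0|\le I$. Hence there are at most $2I$ virtual trades, and $|S_{N-1}|\le16\rho I$. Applying (4) at each level but the last,
$$\sum_\alpha|g_\alpha\cdot\lambda|\le256N\,h(\lambda)/F+16\rho\Lambda I\qquad\text{whenever }\|\lambda\|_\infty\le\Lambda.\tag{D.1}$$

Let $P_0(i,\cdot)=e_{\nu(i)}$ and $P_{j+1}(i,\cdot)=\sum_sP_j(i,s)H^s_{S_{j+1}}$. Put $c_{i\alpha}=P_j(i,s)$ for $\alpha=(j,s)$. Telescoping gives
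$$e_{\nu(i)}=\sum_\alpha c_{i\alpha}g_\alpha,\qquad0\le c_{i\alpha}\le1,\qquad\sum_\alpha c_{i\alpha}=N.\tag{D.2}$$

*Part 2: Virtual trades are cheap.* Let $x$ be any random vector with $\|x\|_1\le IK+\|\xi\|_1$. Let $\mu$ be a measurable selection from $\partial\Phi(x)$ or from $\partial\Phi(x+\zeta)$. Both may depend on $Z$. We claim that
$$\mathbb E|\zeta\cdot\mu|\le X(\mu):=\mathbb E\sum_\alpha|Z_\alpha||g_\alpha\cdot\mu|\le\varepsilon\Lambda KI.\tag{D.3}$$

The first inequality is immediate. Since $|g_\alpha\cdot\mu|\le2\Lambda$, $X(\mu)$ is finite. By (2),
$$\mathbb Eh(\mu)\le\Lambda I(K+M)+X(\mu).$$
Split $|Z_\alpha|$ at $t_0=\sigma N\ln4$, and note that $\mathbb E(|Z_\alpha|-t_0)^+=4^{-N}\sigma\le2\rho\sigma$. By (D.1),
$$\begin{aligned}X(\mu)&\le t_0\big(256N\,\mathbb Eh(\mu)/F+16\rho\Lambda I\big)+8\rho\sigma\Lambda I\\&\le2136N^3(K/F)\,\mathbb Eh(\mu)+186N^2\rho\Lambda KI\\&\le2322N^3\rho\,\Lambda KI+2136N^3\rho\,X(\mu).\end{aligned}$$
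Both $2322N^3\rho$ and $2136N^3\rho$ are at most $\varepsilon/2\le1/2$. This proves (D.3).

*Part 3: Effect of a truthful deviation.* Condition on the costs, bids and $\xi$, so that only $Z$ is random. Fix $i$. Let $y(p)$ and $\hat y(p)$ be its true and bid demands at price $p$. They are nonincreasing, and single-valued outside a countable set. Put
$$W(p)=|y(p)-\hat y(p)|\le2K,\qquad\varphi_i(p)=\int_0^pW.$$

Let $\lambda_i(t)$ and $q_i(t)$ be the outcome under the submitted bids when $te_{\nu(i)}$ is added to the load. By Lemma 2(a), $\lambda_i(t)$ is nondecreasing in $t$. Fix $p$ outside the countable set, and let $t>W(p)$. Then
$$\lambda_i(-t)>p\ \Longrightarrow\ \lambda_i'>p\ \Longrightarrow\ \lambda_i(t)>p.$$
To see the second implication, suppose $\lambda_i(t)\le p<\lambda_i'$. Then $q_i(t)\ge\hat y(p)$, while the quantity $q_i'$ after the deviation is at most $y(p)$. So $q_i(t)-q_i'+t>0$, contrary to Lemma 2(b). The first implication is symmetric.

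Both implications also hold with $\lambda_i$ in place of $\lambda_i'$. With $\Gamma(t)=\mathbb P(\lambda_i(t)>p)$, it follows that
$$\mathbb P(\text{exactly one of }\lambda_i,\lambda_i'\text{ exceeds }p)\le\Gamma(t)-\Gamma(-t).\tag{D.4}$$

By (D.2), adding $te_{\nu(i)}$ to the load is the same as replacing $Z$ by $Z+tc_i$, where $c_i=(c_{i\alpha})_\alpha$. Let $f$ be the density of $Z$, and let $a(z)$ be the indicator of $\lambda_i>p$ at $Z=z$. Then $a$ is nondecreasing along $c_i$, and $f(z-sc_i)\le e^{|s|N/\sigma}f(z)$. For $|s|\le t$ and $\delta>0$,
$$\Gamma(s+\delta)-\Gamma(s)=\int[a(z+\delta c_i)-a(z)]\,f(z-sc_i)\,dz\le e^{tN/\sigma}[\Gamma(\delta)-\Gamma(0)].$$
Also $\Gamma(\delta)=\mathbb E[a(Z)f(Z-\delta c_i)/f(Z)]$. By bounded convergence, as $\delta\downarrow0$,
$$\frac{\Gamma(\delta)-\Gamma(0)}{\delta}\longrightarrow D(p):=\frac1\sigma\sum_\alpha c_{i\alpha}\,\mathbb E\big[\mathbf 1\{\lambda_i>p\}\operatorname{sgn}Z_\alpha\big]\ge0.$$

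Cut $[-t,t]$ into steps of length $\delta$. Let $\delta\downarrow0$, and then $t\downarrow W(p)$. Since $W(p)N/\sigma\le1/3$ and $2e^{1/3}<3$, the left side of (D.4) is at most $3W(p)D(p)$. Integrating over $p\in[-\Lambda,\Lambda]$ and using $\mathbb E\operatorname{sgn}Z_\alpha=0$,
$$\mathbb E|\lambda_i'-\lambda_i|\le\frac3\sigma\sum_\alpha c_{i\alpha}\,\mathbb E[\varphi_i(\lambda_i)\operatorname{sgn}Z_\alpha].\tag{D.5}$$

*Part 4: Reflection.* Let $(q^\alpha,\lambda^\alpha,G^\alpha)$ be the outcome when the sign of $Z_\alpha$ is reversed. We claim that
$$|\varphi_i(\lambda_i)-\varphi_i(\lambda_i^\alpha)|\le G_i+G_i^\alpha+|q_i-q_i^\alpha||\lambda_i-\lambda_i^\alpha|.\tag{D.6}$$
By symmetry, assume $\lambda_i<\lambda_i^\alpha$. Between these prices, $q_i^\alpha\le\hat y(p)\le q_i$, so
$$W(p)\le(y(p)-q_i)^++(q_i^\alpha-y(p))^++(q_i-q_i^\alpha).$$
The derivative of $\pi_i$ is $-y$ almost everywhere. Thus, for every $p\ge\lambda_i$,
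$$\int_{\lambda_i}^p(y-q_i)=G_i-\big[\pi_i(p)+C_i(q_i)+pq_i\big]\le G_i.$$
As $y$ is nonincreasing, $(y-q_i)^+$ integrates to at most $G_i$ over $[\lambda_i,\lambda_i^\alpha]$. In the same way, $(q_i^\alpha-y)^+$ integrates to at most $G_i^\alpha$. This proves (D.6).

Reversing a sign preserves the law of $Z$. Hence
$$\mathbb E[\varphi_i(\lambda_i)\operatorname{sgn}Z_\alpha]\le\tfrac12\mathbb E|\varphi_i(\lambda_i)-\varphi_i(\lambda_i^\alpha)|\le\mathbb EG_i+\tfrac12\mathbb E\big[|q_i-q_i^\alpha||\lambda_i-\lambda_i^\alpha|\big].$$
The two loads differ by $2Z_\alpha g_\alpha$. Lemma 2(a) bounds the response of all prosumers together:
$$\tfrac12\,\mathbb E\sum_i|q_i-q_i^\alpha||\lambda_i-\lambda_i^\alpha|\le\mathbb E\big[Z_\alpha\,g_\alpha\cdot(\lambda-\lambda^\alpha)\big]\le2\,\mathbb E\big[|Z_\alpha||g_\alpha\cdot\lambda|\big].$$

Sum (D.5) over $i$, use (D.2), and remove the conditioning. With $G=\sum_i\mathbb EG_i$,
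$$K\sum_i\mathbb E|\lambda_i'-\lambda_i|\le\frac{3K}{\sigma}\big(NG+2X(\lambda)\big)=\frac G2+\frac{X(\lambda)}N.$$
By (B.1), $G$ is finite and $G\le R+G/2+X(\lambda)/N$. With (D.3), this gives
$$G\le2R+2\varepsilon\Lambda KI.\tag{D.7}$$

*Part 5: Return to the real load.* Convexity gives
$$\zeta\cdot\mu^0\le\Phi(x+\zeta)-\Phi(x)\le\zeta\cdot\mu^1\quad\text{for }\mu^0\in\partial\Phi(x),\ \mu^1\in\partial\Phi(x+\zeta).$$
By (D.3), for any $x$ as in Part 2, the positive and negative parts of $\Phi(x+\zeta)-\Phi(x)$ each have mean at most $\varepsilon\Lambda KI$.

Let $q^*$ minimize $\Psi$, and put $x=Aq+\xi$ and $x^*=Aq^*+\xi$. Lemma 3 at the load $\xi+\zeta$ gives
$$\mathrm{Loss}\le\sum_iG_i+[\Phi(x)-\Phi(x+\zeta)]+[\Phi(x^*+\zeta)-\Phi(x^*)].$$
With (D.7), this proves the first claim.

Finally, $\lambda\in\partial\Phi(x+\zeta)$ implies $\sum_i\lambda_iq_i\ge\Phi(x+\zeta)-\Phi(\xi+\zeta)$. Therefore
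$$\mathrm{Def}\le[\Phi(x)-\Phi(x+\zeta)]+[\Phi(\xi+\zeta)-\Phi(\xi)],$$
which proves the second. ∎

## Appendix E: Proof of Proposition 1

Take a star with $\lfloor IK/F\rfloor$ lines of limit $F$ and $d$ lines of limit $0$, so that it has $n=\lfloor IK/F\rfloor+d$ leaves. Put $\xi_z=F_z$ and $\xi_0=-\sum_zF_z$. Then $\|\xi\|_1\le2IK$ and $\Phi(\xi)=0$.

Each leaf has a buyer, who takes $x\in[0,K]$ at unit value $v$, and a seller, who provides $y\in[0,K]$ at unit cost $c$. All values and costs are independent and uniform on $[0,\Lambda]$. The other prosumers sit at the center with $\mathcal X_i=\{0\}$. By voluntary participation, their expected payments are nonpositive.

By (5), a leaf contributes welfare $w=vx-cy-\Lambda|x-y|$. Its optimal welfare is $K(v-c)^+$, with mean $\Lambda K/6$.

By the envelope formula, the buyer's interim payoff has derivative $\mathbb E[x\mid v]$, and the seller's has derivative $-\mathbb E[y\mid c]$. Voluntary participation and integration by parts show that their expected payoffs are at least $\mathbb E[(\Lambda-v)x]$ and $\mathbb E[cy]$. A leaf's deficit equals the sum of its two payoffs minus $w$. Each leaf thus adds to $\mathbb E[\mathrm{Loss}+\mathrm{Def}]$ at least
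$$\frac{\Lambda K}6-\mathbb E\big[(3v-\Lambda)x-3cy-2\Lambda|x-y|\big].$$

Replacing both $x$ and $y$ by $\min\{x,y\}$ does not decrease the bracket. So the bracket is at most $K(3v-3c-\Lambda)^+$, whose mean is $4\Lambda K/27$. Each leaf therefore adds at least $\Lambda K/54$. Since $\rho I\le3n+4\le7n$, the total is at least $\rho\Lambda KI/378$. ∎

## Appendix F: Proof of Proposition 2

Put $\delta=3KT$, and define $\Delta_i$ with the shift $\delta$. The change of measure and Parts 2–3 of Appendix C still give $\sum_i\mathbb E\Delta_i\le120\chi\Lambda I\sqrt\rho$.

Fix a portfolio, and restrict all vectors below to its members. Let $V(z)$ be the least value of the other players' bid costs plus $\Phi$ when the portfolio withdraws $z$. This function is finite and convex. If loads $t$ are added at its members' buses, then under any bid its prices and quantities satisfy $\tilde\lambda\in\partial V(\tilde q+t)$, by (3). For the actual outcome $(q,\lambda)$, put
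$$D(z)=V(z)-V(q)-\lambda\cdot(z-q)\ge0.$$

Let $(q^{i\pm},\lambda^{i\pm})$ be the outcome for $t=\pm\delta e_i$ under the submitted bids, and put $z^{i\pm}=q^{i\pm}\pm\delta e_i$. Convexity of $V$ and monotonicity of the bid demand give
$$0\le D(z^{i\pm})\le(\lambda^{i\pm}-\lambda)\cdot(z^{i\pm}-q)\le\pm\delta(\lambda_i^{i\pm}-\lambda_i).$$
The two right sides are nonnegative and sum to $\delta\Delta_i$. So $D\le\delta\sum_i\Delta_i$ on the convex hull of the points $z^{i\pm}$.

The support function of this hull in direction $b$ is at least $\delta\|b\|_\infty-K\|b\|_1\ge2K\|b\|_1$. The hull therefore contains the cube $\|z\|_\infty\le2K$.

Let $(q',\lambda')$ be the outcome of the truthful deviation. The point $z=q'+K\operatorname{sgn}(\lambda'-\lambda)$ lies in that cube. Since $\lambda'-\lambda\in\partial D(q')$,
$$K\|\lambda'-\lambda\|_1\le D(z)-D(q')\le\delta\sum_i\Delta_i.$$
The proof of Lemma 3 applies to portfolios, with $K\|\lambda'-\lambda\|_1$ in place of $K|\lambda_i'-\lambda_i|$. Summing over portfolios gives the claim. ∎
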